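\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Exact decay rates in a magnetic field]{Exact decay rates for the
perturbed Landau Hamiltonian and Shklovskii's tunneling law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81Q10; Secondary 35B40, 82B44}
\keywords{Landau Hamiltonian, eigenfunction decay, random potential}

\begin{document}

\begin{abstract}
We determine how fast an electron tunnels across a constant magnetic field $B$
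in the plane when weak scatterers are present. For an alloy-type random
potential of strength $\lambda$ we show that the Green function at an energy
between the Landau levels decays at the rate
$(1+o(1))\sqrt{B\log(1/\lambda)}$ as $\lambda\to0$. For perturbations of size
$e^{-w(|x|)}$, with $w$ regular and subquadratic, we show that eigenfunctions
decay at least like $\exp(-(1+o(1))\int_0^{|x|}\sqrt{Bw})$. For random
potentials of this size the rate is attained almost surely by every
eigenfunction of the discrete spectrum. If $w(r)=\kappa r^2$, the decay is
Gaussian with the exact constant $(\sqrt{\kappa^2+B\kappa}-\kappa)/2$.
\end{abstract}

\maketitle

\section{Introduction}

In a constant magnetic field $B$, an electron bound to a compactly supported
impurity has a wave function that falls off like $e^{-B|x|^2/4}$. Shklovskii
\cite{Sh} observed that this law is destroyed by arbitrarily weak disorder. It
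is cheaper for the electron to cover a long distance in many short hops,
scattering after each of them. The decay should then be exponential, with a
decay length that depends only logarithmically on the disorder, namely of order
$(B\log(1/\lambda))^{-1/2}$ for disorder of strength $\lambda$; see also
\cite{SE,LT}. This mechanism is basic to the theory of hopping conduction in
strong fields. Exponential upper bounds on the Green function are part of the
proofs of localization for random Landau Hamiltonians \cite{CH,Wa}. We know of
no proof of the lower bound, which requires showing that the oscillating
contributions of the scattering paths do not cancel.

The same question arises for perturbations that vanish at infinity. Erd\H{o}s
\cite{Er} proved Gaussian decay under an analyticity condition in the angular
variable (see also \cite{Na,So}), and gave an example in which the decay is
slower than Gaussian. Cornean and Nenciu \cite{CN} proved that eigenfunctions
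always decay faster than any exponential, and obtained faster decay for rapidly
decaying perturbations. These works leave open the optimal rate for
perturbations of a given size.

We answer both questions. A hop of length $d$ costs a factor $e^{-Bd^2/4}$, and
a scattering event costs the size $e^{-w}$ of the potential. The cost per unit
length is smallest for $d=2\sqrt{w/B}$, where it equals $\sqrt{Bw}$. We prove
that this count gives the true exponent. Most of the article concerns the lower
bound. We vary one random coupling at a time and show that the wave it emits is
rarely much smaller than predicted.

\section{Results}

Let $B>0$ and $\beta:=B/4$. On $L^2(\R^2)$ we consider
\[
 H_0:=\Pi_1^2+\Pi_2^2,\qquad \Pi:=-i\nabla-A_0,\qquad
 A_0:=\tfrac B2(-x_2,x_1).
\]
Its spectrum is $\Sigma=\{(2n+1)B:n=0,1,\dots\}$. We write $Q_j$ for the unit
square centered at $j\in\Z^2$, and $D(x,r)$ for the disc of radius $r$ about
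$x$. The random potentials are built from the following data.
\begin{itemize}
\item[(A1)] $u$ is bounded, $u\ge\one_{Q_0}$, and $u$ is supported in $D(0,R)$
for some $R\ge1$. We set $u_j:=u(\cdot-j)$ and $\chi_j:=\one_{D(j,R)}$.
\item[(A2)] $(\omega_j)_{j\in\Z^2}$ are independent, identically distributed
random variables in $[-1,1]$ with a bounded density.
\end{itemize}

Our first result is Shklovskii's law.

\begin{theorem}\label{T1}
Assume (A1) and (A2). Let $H_\omega=H_0+\lambda\sum_j\omega_ju_j$,
$E\in\R\setminus\Sigma$ and $q\ge1$. There are $\lambda_0,C>0$ such that, for
all $0<\lambda<\lambda_0$ and all $y\in\Z^2$ with $|y|\ge\log(1/\lambda)$,
\[
 \bigg(\E\,\bigg|\frac{\log\|\chi_y(H_\omega-E)^{-1}\chi_0\|}{|y|}
 +\sqrt{B\log(1/\lambda)}\bigg|^q\bigg)^{1/q}
 \le C\big(\log(1/\lambda)\big)^{2/5}.
\]
\end{theorem}

\begin{remark}
The estimate is uniform as $|y|\to\infty$ at fixed $\lambda$. Thus the upper and
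lower limits of $-|y|^{-1}\E\log\|\chi_y(H_\omega-E)^{-1}\chi_0\|$ are finite,
and both are asymptotic to $\sqrt{B\log(1/\lambda)}$. We do not claim almost sure
convergence in Theorem~\ref{T1}, and we do not treat energies inside the Landau
bands.
\end{remark}

We turn to perturbations that vanish at infinity. Their size is measured by a
radial weight $w(x)=w(|x|)$.
\begin{itemize}
\item[(A3)] $w\in C^1([0,\infty))$ is positive, $0\le rw'(r)\le Cw(r)$, and
$w(r)\to\infty$, $w(r)/r^2\to0$ as $r\to\infty$.
\end{itemize}
For a bounded, real, compactly supported potential $V_0$ we set
\begin{equation}\label{model}
 H_\omega:=H_0+V_0+\sum_{j\in\Z^2}e^{-w(j)}\omega_ju_j,\qquad
 \rho(x):=\int_0^{|x|}\sqrt{Bw(r)}\,dr .
\end{equation}
The essential spectrum of $H_\omega$ is $\Sigma$. If $V_0$ is sufficiently
negative on a disc, then $H_\omega$ has discrete eigenvalues for every $\omega$.
Below, $o(1)$ refers to $|x|\to\infty$.

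\begin{theorem}\label{T2}
Assume (A3).
\begin{itemize}
\item[(a)] Let $V$ be real and bounded, and let $A$ be continuous with
$\operatorname{curl}A=B+b$, where $b$ is continuous. Suppose that
$|V|+|b|\le e^{-(1+o(1))w}$. Then every eigenfunction $\psi$ of
$(-i\nabla-A)^2+V$ with eigenvalue outside $\Sigma$ satisfies
$|\psi(x)|\le e^{-(1+o(1))\rho(x)}$.
\item[(b)] Assume also (A1), (A2), and that $w(r)\ge(\log r)^\delta$ for some
$\delta>0$ and all large $r$. Then, almost surely, every eigenfunction $\psi$ of
\eqref{model} with eigenvalue outside $\Sigma$ satisfies
\[
 \lim_{y\in\Z^2,\ |y|\to\infty}\frac{\log\|\chi_y\psi\|}{\rho(y)}=-1 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
For perturbations of size $|x|^{-\alpha}$ the optimal exponent is therefore
$\sqrt{\alpha B}\,|x|\sqrt{\log|x|}$. For size $e^{-\delta|x|^\sigma}$ with
$0<\sigma<2$ it is $\frac{2\sqrt{\delta B}}{2+\sigma}|x|^{1+\sigma/2}$. Upper
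bounds with the power $1+\sigma/2$ go back to \cite{CN}, and we follow that paper
in treating $b$ by a gauge centered at the point of observation. The sharp
constant and the lower bound appear to be new. Part (b) also shows that the
failure of Gaussian decay found in \cite{Er} is typical.
\end{remark}

For Gaussian potentials the optimal hops are as long as the distance traveled,
and the formula changes.

\begin{theorem}\label{T3}
Let $w(r)=\kappa r^2$ with $\kappa>0$, and let
$c_\kappa:=\frac12\big(\sqrt{\kappa^2+B\kappa}-\kappa\big)$.
\begin{itemize}
\item[(a)] If $V$ is real and bounded and $|V|\le e^{-(1+o(1))w}$, then every
eigenfunction $\psi$ of $H_0+V$ with eigenvalue outside $\Sigma$ satisfies
$|\psi(x)|\le e^{-(1+o(1))c_\kappa|x|^2}$.
\item[(b)] Assume (A1) and (A2). Almost surely, every eigenfunction $\psi$ of
\eqref{model} with eigenvalue outside $\Sigma$ satisfies
$|y|^{-2}\log\|\chi_y\psi\|\to-c_\kappa$ as $|y|\to\infty$ in $\Z^2$.
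\end{itemize}
\end{theorem}

\begin{remark}
We have $c_\kappa<B/4$ for all $\kappa$, and $c_\kappa\to B/4$ as
$\kappa\to\infty$. Hence no Gaussian bound on the potential guarantees the free
decay rate.
\end{remark}

\noindent\emph{Plan of the article.} Section~\ref{prel} collects the tools. The
upper bounds are proved in Section~\ref{upper} and the lower bounds in
Section~\ref{lower}. The appendix contains the proofs of two estimates on the
propagation of smallness.

\section{Preliminaries}\label{prel}

Positive constants $c,C$ may change from line to line. They are uniform for
energies in compact subsets of $\C\setminus\Sigma$. We write $\|\cdot\|_U$ for the
norm of $L^2(U)$. We often use the Caccioppoli inequality
\[
 \|(-i\nabla-A)v\|_U\le C\big(\|v\|_{U'}+\|(-i\nabla-A)^2v\|_{U'}\big),
\]
where $U'$ is a neighborhood of $U$ of fixed width and $C$ does not depend on
$A$.

\subsection{The Green function}
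Identify $\R^2$ with $\C$. For $E\notin\Sigma$ and $\alpha:=(B-E)/2B$, the kernel
of $G_0=G_0(E):=(H_0-E)^{-1}$ is
\begin{equation}\label{kernel}
 G_0(x,\xi)=\frac{\Gamma(\alpha)}{4\pi}\,
 e^{2\beta x\bar\xi-\beta|x|^2-\beta|\xi|^2}\,U(\alpha,1,2\beta|x-\xi|^2);
\end{equation}
see \cite{CN}. The confluent hypergeometric function $U(\alpha,1,t)$ is
holomorphic off $(-\infty,0]$ and has a logarithmic singularity at $0$. It grows
at most polynomially in $|\arg t|\le 5/2$ \cite[Chapter 13]{AS}. It follows that
\begin{equation}\label{env}
 |G_0(x,\xi)|+|x-\xi|\,\big|\Pi_\xi\overline{G_0(x,\xi)}\big|\le K(x-\xi),
\end{equation}
where $K(x):=C(1+\log_+|x|^{-1})e^{-\beta|x|^2+C|x|}$. In particular, $G_0$ maps
$L^2$ to $L^\infty$, and
\begin{equation}\label{conv}
 (K*K)(x)\le Ce^{-\beta|x|^2/2+C|x|}.
\end{equation}
If $E'$ is close to $E$, the kernel of $G_0(E)G_0(E')$ is also bounded by $K$.
This follows from the resolvent identity and Cauchy's formula in the energy.

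\subsection{Propagation of smallness}
Let $\cA_z:=\{x:2R\le|x-z|\le5R\}$. In the next two lemmas $C_0$ is fixed,
$L\ge0$, and $y,z\in\Z^2$. The distance $d:=|y-z|$ is assumed to exceed a
constant that does not depend on $L$. The proofs are in Appendix~\ref{app}.

\begin{lemma}\label{rough}
Let $v\in H^2_{\rm loc}(\R^2;\C^2)$ satisfy $\|v\|\le C_0$, and
$|H_0v|\le C_0|v|$ outside $D(z,R)$. If $\|v\|_{\cA_z}\ge e^{-L}$, then
\[
 \|v\|_{Q_y}\ge\exp\big(-C(L+d^2)\log^2d\big).
\]
\end{lemma}

\begin{lemma}\label{sharp}
Let $E\in\R\setminus\Sigma$, and let $g$ be supported in $D(z,R)$ with
$\|g\|\le C_0$. If $\|G_0g\|_{\cA_z}\ge e^{-L}$, then
\[
 \|G_0g\|_{Q_y}\ge\exp\big(-\beta d^2-C(L+d)\log^2d\big).
\]
\end{lemma}

\subsection{Cartan's estimate}
The following is \cite[Lecture 11, Theorem 4]{Le}. Let $f$ be holomorphic near
$\{|\zeta|\le2er\}$, with $|f(0)|=1$ and $|f|\le M$ there, and let $0<\eta<1$.
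Then $\log|f|\ge-\log(15e^3/\eta)\log M$ in $\{|\zeta|\le r\}$, outside discs
whose radii sum to at most $\eta r$. Estimates of this kind are a standard tool
for disordered systems \cite{Bo}.

\begin{lemma}\label{cartan}
Let $F$ be a holomorphic function with values in a Hilbert space, defined near
$\{|\zeta|\le12\}$. Suppose that $\|F(\zeta)-F(0)\|\le M$ there, and that
$\|F(0)\|+\|F'(0)\|\ge m>0$. Then, for $t\ge1$,
\[
 \|F(\zeta)\|\ge m\,(4+4M/m)^{-Ct}
\]
for all $\zeta\in[-1,1]$ outside a set of measure at most $Ce^{-t}$.
\end{lemma}

\begin{proof}
The right side increases with $m$, so we may take $m=\|F(0)\|+\|F'(0)\|$. By
Cauchy's inequality there is $\zeta_1$ with $|\zeta_1|\le1$ and
$\|F(\zeta_1)\|\ge m/2$. Moreover $\|F\|\le m+M$. Apply the quoted theorem, with
$r=2$ and $\eta=e^{-t}$, to
$\langle F(\zeta_1),F(\zeta_1+\cdot)\rangle/\|F(\zeta_1)\|^2$.
\end{proof}

\section{Upper bounds}\label{upper}

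\begin{proof}[Proof of the upper bound in Theorem \ref{T1}]
Put $w:=\log(1/\lambda)$, and let $e$ be a unit vector. By \eqref{env} and Young's
inequality,
\[
 \|e^{\gamma e\cdot x}G_0e^{-\gamma e\cdot x}\|\le Ce^{(\gamma+C_1)^2/B},
 \qquad\gamma\ge0 .
\]
For $\gamma=\sqrt{Bw}-C_1-1$ the right side is $o(1/\lambda)$. The Neumann series
then gives
$\|e^{\gamma e\cdot x}(H_\omega-E)^{-1}e^{-\gamma e\cdot x}\|\le1/\lambda$ for
small $\lambda$. Taking $e=y/|y|$ we obtain, for every $\omega$,
\begin{equation}\label{up1}
 \log\|\chi_y(H_\omega-E)^{-1}\chi_0\|\le-(\sqrt{Bw}-C)|y|,\qquad|y|\ge w.
 \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
Write $d=|x-\xi|$. By (A3) the derivative of $\sqrt w$ tends to zero. Hence
$|\sqrt{w(x)}-\sqrt{w(\xi)}|\le\delta d+C_\delta$ for every $\delta>0$. Since
$\sqrt{Bw}\,d\le w+\beta d^2$, we get, for every $\eps>0$,
\begin{align}
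 \min_{[x,\xi]}w&\ge(1-\eps)w(x)-\eps d^2-C_\eps,\label{w1}\\
 \rho(x)-\rho(\xi)&\le w(x)+(1+\eps)\beta d^2+C_\eps.\label{w2}
\end{align}
Fix $x$. After a gauge transformation we may assume that $A=A_0+a$, where
\[
 a(\xi)=\int_0^1t\,b(x+t(\xi-x))\,dt\;(\xi-x)^\perp,\qquad
 |a(\xi)|\le d\max_{[x,\xi]}|b| .
\]
This does not change $|\psi|$ or $|(\Pi-a)\psi|$. The eigenvalue equation reads
\[
 (H_0-E)\psi=\Pi\cdot(a\psi)+a\cdot(\Pi-a)\psi-V\psi .
\]
We test it with $G_0(x,\cdot)$ and use \eqref{env}. This gives
\[
 |\psi(x)|\le C\int K(x-\xi)(1+d)\Big(|V(\xi)|+\max_{[x,\xi]}|b|\Big)
 \big(|\psi|+|(\Pi-a)\psi|\big)(\xi)\,d\xi .
\]
In particular $\|\psi\|_\infty\le C\|\psi\|$. Next we apply the Cauchy--Schwarz
and Caccioppoli inequalities on each unit square, and we use \eqref{w1}. For
every $\eps>0$ we find
\[
 |\psi(x)|\le C_\eps e^{-(1-\eps)w(x)}\sup_\xi e^{-(1-\eps)\beta d^2}|\psi(\xi)|.
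\]
The function $\rho_n:=\min(\rho,n)$ also satisfies \eqref{w2}. With
$M_n:=\|e^{(1-2\eps)\rho_n}\psi\|_\infty$ it follows that
\[
 e^{(1-2\eps)\rho_n(x)}|\psi(x)|\le C_\eps e^{-\eps w(x)}M_n .
\]
The right side is at most $M_n/2$ outside a disc that does not depend on $n$.
Hence $M_n\le C_\eps\|\psi\|$, and we let $n\to\infty$.
\end{proof}

In the Gaussian case we put $\nu:=c_\kappa+\kappa$ and $s:=\beta/(\beta+\nu)$.
Since $c_\kappa^2+\kappa c_\kappa=\beta\kappa$, we have
$c_\kappa=\beta\nu/(\beta+\nu)$, and therefore
\begin{equation}\label{square}
 \nu|\xi|^2+\beta|x-\xi|^2=c_\kappa|x|^2+(\beta+\nu)|\xi-sx|^2 .
\end{equation}

\begin{lemma}\label{gauss}
Let $V$ be bounded, possibly complex, with $|V|\le e^{-(1+o(1))\kappa|x|^2}$. Let
$\phi=(c_\kappa|x|^2-t)_+$ for some $t\ge0$. If $v\in L^2$ and $v=f-G_0Vv$, then
for $0<\eps<1$
\[
 \|e^{(1-\eps)\phi}v\|_\infty\le
 C_\eps\big(\|e^{(1-\eps)\phi}f\|_\infty+\|v\|\big),
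\]
with $C_\eps$ independent of $t$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Then
$\|v\|_\infty\le\|f\|_\infty+C\|v\|$. By \eqref{env},
\begin{equation}\label{gv}
 |G_0Vv(x)|\le C_\eps\sup_\xi
 e^{-(1-\eps/2)(\beta|x-\xi|^2+\kappa|\xi|^2)}|v(\xi)| .
\end{equation}
By \eqref{square}, the function $\phi_n:=\min(\phi,n)$ satisfies
$\phi_n(x)\le\phi_n(\xi)+\kappa|\xi|^2+\beta|x-\xi|^2$. Thus
$M_n:=\|e^{(1-\eps)\phi_n}v\|_\infty$ obeys
\[
 M_n\le\|e^{(1-\eps)\phi}f\|_\infty
 +C_\eps\sup_\xi e^{-\eps\kappa|\xi|^2/2}e^{(1-\eps)\phi_n(\xi)}|v(\xi)| .
\]
The last term is at most $M_n/2+C_\eps'\|v\|_\infty$. We absorb $M_n/2$ and let
$n\to\infty$.
\end{proof}

Theorem~\ref{T3}(a) is the case $f=0$, $t=0$ of this lemma. For the operators
\eqref{model}, the bounds of this section are uniform in $\omega$ for normalized
eigenfunctions with eigenvalue in a compact subset of $\R\setminus\Sigma$.

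\section{Lower bounds}\label{lower}

We treat three cases together: the stationary case (S) of Theorem~\ref{T1}, in
which $w\equiv\log(1/\lambda)$; the decaying case (D) of Theorem~\ref{T2}; and
the Gaussian case (G) of Theorem~\ref{T3}. We put
\[
 h=h(x):=2\sqrt{w(x)/B},\qquad\text{so that}\quad\beta h^2=w .
\]
A site $x\in\Z^2$ is called \emph{far} if $|x|$ is sufficiently large, in the
cases (D) and (G). In the case (S) it is called far if $|x|\ge50h$, and $\lambda$
is taken sufficiently small. In all cases $h$ is then as large as we wish.

\subsection{Local masses}
In the case (S) we fix $\varphi$ supported in $D(0,R)$, with $\|\varphi\|=1$ and
$\|G_0\varphi\|_{\cA_0}>0$. This is possible by \eqref{kernel}. We put
$\psi:=(H_\omega-E)^{-1}\varphi$. For small $\lambda$ we have $\|\psi\|\le C$ and
$\|\psi\|_{\cA_0}\ge c$.

In the cases (D) and (G) we first isolate the eigenvalue. Consider a circle
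$\Gamma$ with rational real center and rational radius whose closed disc misses
$\Sigma$. Consider also a rational $\delta>0$ and an integer $n$. Call $\omega_j$
\emph{inner} if $|j|\le n$, and \emph{outer} otherwise. Suppose that $n$ is so
large that the outer part of the potential has norm at most $\delta/2$, even for
complex couplings of modulus at most $12$. Fix the inner variables so that, when
the outer ones vanish, the spectrum has distance at least $\delta$ from $\Gamma$.
The Riesz projection $P_\omega$ of $\Gamma$ then has constant finite rank. It is
holomorphic in each outer variable and norm continuous in the product topology.

Let $\mathcal S$ be the set of outer configurations for which $\Gamma$ encloses
exactly one point of the spectrum. Every eigenvalue $E\notin\Sigma$ of every
$H_\omega$ is captured in this way by one of the countably many triples
$(\Gamma,\delta,n)$. By Fubini's theorem it suffices to fix the triple and the
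inner variables, and to prove the lower bounds for almost every outer
configuration in $\mathcal S$.

\begin{lemma}\label{zeroone}
If $\PP(\mathcal S)>0$, then $\mathcal S$ contains every outer configuration in
$\prod[-1,1]$. In that case, for outer $j$, the number $\|u_j^{1/2}\psi\|$ is the
same for all unit vectors $\psi\in\operatorname{Ran}P_\omega$.
\end{lemma}

\begin{proof}
$\mathcal S$ is the zero set of
$\operatorname{Tr}(P_\omega)\operatorname{Tr}(H_\omega^2P_\omega)
-(\operatorname{Tr}H_\omega P_\omega)^2$. On each coordinate line this function
has finitely many zeros or vanishes identically. So, up to null sets,
$\mathcal S$ does not depend on any single variable. Kolmogorov's zero-one law
gives $\PP(\mathcal S)=1$. Being closed, $\mathcal S$ contains the support of
$\PP$. By analyticity we may change finitely many coordinates freely, and by
continuity $\mathcal S$ is the whole cube. Differentiating
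$H_\omega P_\omega=E_\omega P_\omega$ in $\omega_j$ shows that
$P_\omega u_jP_\omega$ is a multiple of $P_\omega$.
\end{proof}

We assume from now on that $\PP(\mathcal S)>0$, and we let $\psi$ be any unit
vector in $\operatorname{Ran}P_\omega$. It cannot vanish on $\cA_0$, by unique
continuation. By compactness of the cube, $\|\psi\|_{\cA_0}\ge c$ uniformly.

In all three cases we define the \emph{local masses}
\[
 a_j:=\|u_j^{1/2}\psi\|,\qquad\text{so that}\quad
 \|\psi\|_{Q_j}\le a_j\le C\|\chi_j\psi\| .
\]
Lemma~\ref{rough}, with $z=0$, gives the a priori bound
\begin{equation}\label{apriori}
 e^{-C|j|^2\log^2|j|}\le a_j\le C
\end{equation}
for all $\omega$ and all $j$ outside a fixed disc. The local growth of $\psi$ is
measured by
\[
 L_z(r):=\max_{|j-z|\le r}\log(a_j/a_z),\qquad L_z:=L_z(R_1),\qquad R_1:=5R+1.
\]
Note that $L_z\ge0$ and $\|\psi\|_{D(z,5R)}\le Ce^{L_z}a_z$.

\subsection{One hop}
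Let $z$ be far, $h=h(z)$ and $d=|y-z|$. We call $(z,y)$ a \emph{hop} if
$h/3\le d\le5h/4$, in the cases (S) and (D). In the case (G) we call it a hop if
$|z-sy|\le|y|^{7/10}$. In all cases $d$ is comparable to $h$.

\begin{proposition}\label{hop}
For every hop $(z,y)$ there is a random variable $\tau\ge1$, with
$\PP(\tau>t\mid\omega_j,\ j\ne z)\le Ce^{-t}$, such that
\begin{align}
 \log(a_z/a_y)&\le C\tau(L_z+h^2)\log^2h,\label{hop1}\\
 \log(a_z/a_y)&\le w(z)+\beta d^2+C\tau h^{7/4}
 \qquad\text{if }L_z\le2h^{17/10}.\label{hop2}
\end{align}
Moreover, for $r\le h^{7/10}$, the number $L_z(r)$ changes by at most $1$ when
only $\omega_z$ is varied.
\end{proposition}

The second estimate is the expected one, but it requires moderate local growth.
The next proposition removes this condition. We call $(x,y)$ \emph{admissible} if
$h(x)/2\le|x-y|\le6h(x)/5$, in the cases (S) and (D). In the case (G) we call it
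admissible if $x$ is a lattice point nearest to $sy$. We put
\[
 X(x,y):=\big(\log(a_x/a_y)-w(x)-\beta|x-y|^2\big)_+ ,
\]
and we write $\|\cdot\|_q$ for the norm of $L^q(\PP)$.

\begin{proposition}\label{moments}
Let $q\ge1$. Then $\|X(x,y)\|_q\le2h(x)^{9/5}$ for all admissible pairs with $x$
far enough, depending on $q$. In the case (S) it suffices that $|x|\ge100h$ and
$\lambda<\lambda_0(q)$.
\end{proposition}

Both propositions are proved in Subsection~\ref{proofs}.

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $|y|\ge w$. Divide the part of the segment $[0,y]$ outside $D(0,101h)$ into
$n$ equal pieces, where $n$ is the least integer for which their length is at
most $h$. Round the division points to lattice points $x_0,\dots,x_n=y$.
Consecutive points form admissible pairs, and
\[
 \sum_{i<n}\big(w+\beta|x_{i+1}-x_i|^2\big)\le n(2w+Ch)
 \le\sqrt{Bw}\,|y|+C|y| .
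\]
By \eqref{apriori}, $-\log a_{x_0}\le Cw\log^2w\le Cw^{2/5}|y|$. Therefore
\[
 -\log a_y\le\sqrt{Bw}\,|y|+Cw^{2/5}|y|+\sum_{i<n}X(x_i,x_{i+1}).
\]
By Proposition~\ref{moments}, the last sum has $L^q$ norm at most
$2nh^{9/5}\le Cw^{2/5}|y|$. Since
$a_y\le C\|\chi_y(H_\omega-E)^{-1}\chi_0\|$, the theorem follows from this and
\eqref{up1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
In view of part (a) we only need the lower bound. Fix $0<\eps<1/10$ and
$q\ge20$ with $q\delta>20$. Let $r=2^n$, $w_n=w(r)$ and $h_n=h(r)$. By (A3), on
the annulus $r/2\le|x|\le4r$ the quantities $w$ and $\rho$ are comparable to
$w_n$ and $r\sqrt{w_n}$, respectively. Moreover $h_n=o(r)$.

Let $y$ lie in this annulus. Start at a fixed large distance from the origin and
move radially to $y$ by admissible steps of length $h(x_i)+O(1)$. Adjust the last
few steps so as to end at $y$. A regular step costs
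\[
 w(x_i)+\beta|x_{i+1}-x_i|^2=(1+o(1))\big(\rho(x_{i+1})-\rho(x_i)\big),
\]
and the last steps cost $O(w_n)=o(\rho(y))$. Proposition~\ref{moments} yields
\begin{equation}\label{radial}
 -\log a_y\le(1+o(1))\rho(y)+Y(y),\qquad\|Y(y)\|_q\le Crw_n^{2/5},
\end{equation}
where $o(1)$ is deterministic. Any two sites $x,y$ in the annulus can be joined
by $O(1+|x-y|/h_n)$ admissible steps. Hence
\begin{equation}\label{short}
\begin{split}
 \log(a_x/a_y)&\le C\sqrt{w_n}\,(|x-y|+h_n)+Y(x,y),\\
 \|Y(x,y)\|_q&\le Cw_n^{2/5}(|x-y|+h_n).
\end{split}
\end{equation}

To obtain a bound for all $y$ at once we use chaining. For $r\le|y|<2r$, let $y_k$
be a nearest point of $2^k\Z^2$. Choose $k_0<k_1$ with $2^{k_0}\approx h_n$ and
$2^{k_1}\approx\eps r$. We apply \eqref{radial} to $y_{k_1}$, and \eqref{short}
along $y_{k_1},y_{k_1-1},\dots,y_{k_0},y$. There are $O(\eps^{-2})$ possible
points $y_{k_1}$. There are $O(r^24^{-k})$ possible pairs $(y_{k+1},y_k)$, and
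$O(r^2)$ possible pairs $(y_{k_0},y)$. A maximum of $N$ random variables has
$L^q$ norm at most $N^{1/q}$ times the largest of their norms. We conclude that
\[
 \max_{r\le|y|<2r}\big(-\log a_y-\rho(y)\big)\le(C\eps+o(1))\,r\sqrt{w_n}+Z_n,
\]
where
\[
 \|Z_n\|_q\le C_\eps rw_n^{2/5}
 +Cw_n^{2/5}\sum_{k\le k_1}2^k(r2^{-k})^{2/q}+Cw_n^{9/10}r^{2/q}
 \le C_\eps rw_n^{9/20}.
\]
In the last step we used $w_n\le Cr^2$ and $q\ge20$. Thus
\[
 \PP(Z_n>\eps r\sqrt{w_n})\le C_\eps w_n^{-q/20}\le C_\eps n^{-q\delta/20},
\]
which is summable. By the Borel--Cantelli lemma,
$\limsup(-\log a_y)/\rho(y)\le1+C\eps$ almost surely. We let $\eps\to0$. By
Lemma~\ref{zeroone}, the result holds for every eigenfunction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
We use Proposition~\ref{moments} with $q=30$ and the Borel--Cantelli lemma.
Almost surely, $X(x,y)\le|y|^{19/10}$ for all but finitely many admissible pairs.
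By \eqref{square}, $\kappa s^2+\beta(1-s)^2=c_\kappa(1-s^2)$. For these pairs we
therefore have
\[
 -\log a_y-c_\kappa|y|^2\le-\log a_x-c_\kappa|x|^2+C|y|^{19/10}.
\]
Since $|x|=s|y|+O(1)$ and $s<1$, iteration gives
$-\log a_y\le c_\kappa|y|^2+O(|y|^{19/10})$. Part (a) gives the opposite bound.
\end{proof}

\subsection{Proof of Propositions \ref{hop} and \ref{moments}}\label{proofs}

Fix a hop $(z,y)$ and all variables except $\omega_z$. Replace $\omega_z$ by a
complex number $\zeta$ with $|\zeta|\le12$, and call the resulting operator
$H^\zeta$. We write $H=H_0+V$, $E$ and $\psi$ for the objects at $\zeta=0$, and
\[
 w:=w(z),\qquad a:=\|u_z^{1/2}\psi\|,\qquad N:=e^{-w}a .
\]
In the case (S), let $\psi^\zeta:=(H^\zeta-E)^{-1}\varphi$ and $E^\zeta:=E$. In
the cases (D) and (G), let $\psi^\zeta:=P^\zeta\psi$. By Lemma~\ref{zeroone} and
analyticity, this is an eigenfunction of $H^\zeta$ with a holomorphic eigenvalue
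$E^\zeta$. We claim that
\begin{equation}\label{pert}
 \|\psi^\zeta-\psi\|\le CN,\qquad|E^\zeta-E|\le CNa .
\end{equation}
The first bound follows from the resolvent identity and $\|u_z\psi\|\le Ca$. In
the cases (D) and (G) we integrate over $\Gamma$ the identity
\[
 (H^\zeta-\mu)^{-1}\psi=(E-\mu)^{-1}
 \big(\psi-\zeta e^{-w}(H^\zeta-\mu)^{-1}u_z\psi\big).
\]
The second bound then follows from
$(E^\zeta-E)\langle\psi,\psi^\zeta\rangle
=\zeta e^{-w}\langle\psi,u_z\psi^\zeta\rangle$.

The holomorphic function $v^\zeta:=(\psi^\zeta-\psi)/(\zeta N)$ satisfies
\begin{equation}\label{veq}
 (H-E)v^\zeta=g^\zeta+\vartheta^\zeta\psi^\zeta,\qquad
 g^\zeta:=-\frac{u_z\psi^\zeta}{a},\qquad
 \vartheta^\zeta:=\frac{E^\zeta-E}{\zeta N}.
\end{equation}
By \eqref{pert} and the maximum principle, $\|v^\zeta\|+\|g^\zeta\|\le C$ and
$|\vartheta^\zeta|\le Ca$. In the case (S), $\vartheta^\zeta=0$. The next lemma
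says that, over the length of one hop, $v^\zeta$ is a free wave.

\begin{lemma}\label{free}
For $|\zeta|\le12$ we have
\[
 \|v^\zeta-G_0g^\zeta\|_{\cA_z}\le e^{-ch^2},\qquad
 \|v^\zeta-G_0g^\zeta\|_{Q_y}\le e^{-\beta d^2-ch^2}.
\]
\end{lemma}

\begin{proof}
We drop $\zeta$ from $v$ and $g$, and put $k:=\vartheta^\zeta\psi^\zeta$. Then
\begin{equation}\label{duh}
 v-G_0g=G_0k-G_0Vv .
\end{equation}
By Section~\ref{upper}, $\|k\|\le e^{-ch^2}$. Moreover $|V|\le e^{-ch^2}$ on
$D(z,ch)$. Together with \eqref{env}, this gives the first estimate.

\emph{Cases (S) and (D).} Here $\beta d^2\le\frac{25}{16}w$. Also
$\|k\|\le e^{-2w}$, because $k=0$ in the case (S) and $w=o(\rho(z))$ in the case
(D). Write $V=V_1+V_2$ with $V_1=V\one_{D(z,20h)}$. By (A3) in the case (D), and
trivially in the case (S), $\|V_1\|_\infty\le e^{-0.99w}$. Inserting \eqref{duh}
once into the term $G_0V_1v$, we obtain
\[
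 v-G_0g=-G_0V_1G_0g-G_0V_2v+G_0V_1G_0V_2v+O_{L^2}(e^{-1.98w}).
\]
The support of $V_2$ is at distance at least $18h$ from $Q_y$. By \eqref{env} and
\eqref{conv}, the two terms containing $V_2$ are at most $e^{-100w}$ on $Q_y$. By
\eqref{conv}, the first term is at most $e^{-0.99w-\beta d^2/2+Ch}$ on $Q_y$. All
these bounds are $O(e^{-\beta d^2-w/10})$.

\emph{Case (G).} Lemma~\ref{gauss} gives
$|\psi^\zeta|\le C_\eps e^{-(1-\eps)c_\kappa|x|^2}$. Let $V^\zeta$ be the
potential of $H^\zeta$. Then
\[
 G_0k=-\vartheta^\zeta G_0(E)G_0(E^\zeta)V^\zeta\psi^\zeta ,
\]
and the kernel of the product of resolvents is bounded by $K$. Hence
\eqref{square} gives $|G_0k|\le C_\eps e^{-(1-\eps)c_\kappa|x|^2}$ for every
$\eps>0$. Since $z=sy+o(|y|)$, \eqref{square} also shows that
\begin{equation}\label{gap}
 c_\kappa|y|^2-\nu|z|^2=\beta d^2+o(|y|^2).
\end{equation}
Thus $G_0k$ obeys the required bound on $Q_y$.

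Let $\phi(x):=(c_\kappa|x|^2-\nu|z|^2)_+$. By \eqref{square},
$\phi(x)\le\beta|x-z|^2$, so $|G_0g|\le C_\eps e^{-(1-\eps)\phi}$.
Lemma~\ref{gauss} now gives $|v|\le C_\eps e^{-(1-\eps)\phi}$. In view of
\eqref{gv}, it remains to prove that
\[
 \beta|y-\xi|^2+\kappa|\xi|^2+\phi(\xi)\ge\beta d^2+c|y|^2
 \qquad\text{for all }\xi .
\]
Fix a small $\eta>0$. If $|\xi-sy|\le\eta|y|$, the first two terms already
exceed $\beta d^2+\kappa s^2|y|^2/2$. Otherwise, by \eqref{square} and
\eqref{gap}, the left side is at least
$\beta d^2+(\beta+\nu)\eta^2|y|^2-o(|y|^2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hop}]
For real $\zeta$, the local masses near $z$ are those of $\psi^\zeta$, up to a
common factor $1+O(e^{-w})$. By \eqref{pert}, each $\|u_j^{1/2}\psi^\zeta\|$
differs from its value at $\zeta=0$ by $O(e^{-w}a)$. This proves the last
assertion. It also allows us to replace $a_z$ and $L_z$ in \eqref{hop1} and
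\eqref{hop2} by their values $a$ and $L$ at $\zeta=0$.

We first show that the wave $v:=v^0$ is not too small near its source. Let
$\theta$ be a smooth cutoff that equals $1$ on $D(z,3R)$ and is supported in
$D(z,4R)$. Let $f:=\psi/a$. Then $(H-E)f=0$ in $D(z,5R)$, and
$\langle\theta f,g^0\rangle=-1$. Testing \eqref{veq} with $\theta f$ gives
\[
 1\le|\langle[H_0,\theta]f,v\rangle|
 +\frac{|\vartheta^0|}{a}\,\|\psi\|^2_{D(z,4R)} .
\]
The last term vanishes in the case (S). In the other cases it is at most $1/2$,
by Section~\ref{upper}. The commutator is supported in $\cA_z$, and
$\|[H_0,\theta]f\|\le Ce^{L}$ by the Caccioppoli inequality. Therefore
\begin{equation}\label{near}
 \|v\|_{\cA_z}\ge ce^{-L}.
\end{equation}

We apply Lemma~\ref{cartan} to $F(\zeta):=\one_{Q_y}\psi^\zeta$. Put
$m:=\|F(0)\|+\|F'(0)\|$, and note that $F'(0)=N\one_{Q_y}v$. By Lemma~\ref{free}
and \eqref{env},
\begin{equation}\label{M}
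 \|F(\zeta)-F(0)\|\le Ne^{-\beta d^2+Ch}.
\end{equation}
The pair $(v,\vartheta^0\psi)$ satisfies the hypotheses of Lemma~\ref{rough}, by
\eqref{veq} and \eqref{near}. Since $N$ and $\vartheta^0$ are bounded, that lemma
gives
\begin{equation}\label{m1}
 m\ge N\exp\big(-C(L+h^2)\log^2h\big).
\end{equation}
Now suppose that $L\le2h^{17/10}+1$. Then $\|G_0g^0\|_{\cA_z}\ge ce^{-L}$, by
\eqref{near} and the first estimate of Lemma~\ref{free}. Lemma~\ref{sharp} and
the second estimate of Lemma~\ref{free} give
\begin{equation}\label{m2}
 m\ge Ne^{-\beta d^2-h^{7/4}}.
\end{equation}
Recall that $a_y\ge c\|F(\omega_z)\|$ and that $\omega_z$ has a bounded density.
We insert \eqref{M} and either \eqref{m1} or \eqref{m2} into Lemma~\ref{cartan}.
For each $t\ge1$ we find that \eqref{hop1} and \eqref{hop2} hold with $\tau=t$,
outside an event of conditional probability at most $Ce^{-t}$. We define $\tau$
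as the least number $\ge1$ for which they hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moments}]
Let $(x,y)$ be admissible, $h=h(x)$ and $\ell:=\lfloor h^{3/5}\rfloor$. For every
site $z$ with $|z-x|\le\ell R_1$, the pair $(z,y)$ is a hop, and
\[
 w(z)+\beta|z-y|^2=w(x)+\beta|x-y|^2+O(h^{8/5}).
\]
Let $\tau_z$ be the random variable that Proposition~\ref{hop} attaches to
$(z,y)$, and put $\bar L_z:=L_z(\ell R_1)$. For $i=0,\dots,\ell$, let
$T_i:=1+L_x(iR_1)$, and let $z_i$ be a site at which the maximum defining
$L_x(iR_1)$ is attained. Then
\[
 \log(a_{z_i}/a_x)=T_i-1\ge0,\qquad L_{z_i}\le T_{i+1}-T_i\quad(i<\ell).
\]
One of the following three alternatives holds.

(i) For some $i<\ell$ we have $T_{i+1}-T_i\le h^{-1/2}T_i$ and
$T_i\le h^{11/5}$. Then $z=z_i$ satisfies $L_z\le h^{17/10}$, and \eqref{hop2}
gives $X(x,y)\le C\tau_zh^{7/4}$.

(ii) For some $i<\ell$ we have $T_{i+1}-T_i\le h^{-1/2}T_i$ and $T_i>h^{11/5}$.
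Then $z=z_i$ satisfies $L_z+h^2\le2h^{-1/5}T_i$, and \eqref{hop1} gives
\[
 \log(a_x/a_y)\le1-T_i+C\tau_z(L_z+h^2)\log^2h .
\]
The right side is negative unless $\tau_z>h^{1/10}$. Hence
\[
 X(x,y)\le C\tau_z\one_{\{\tau_z>h^{1/10}\}}(\bar L_z+h^2)\log^2h .
\]

(iii) We have $T_{i+1}>(1+h^{-1/2})T_i$ for all $i<\ell$. Then
$1+L_x=T_1\le e^{-h^{1/10}/2}T_\ell$, and \eqref{hop1} with $z=x$ gives
\[
 X(x,y)\le e^{-h^{1/10}/3}\tau_x(1+\bar L_x).
\]

There are at most $Ch^2$ sites $z$, so $\|\max_z\tau_z\|_q\le C\log h$. In the
case (G), the bound \eqref{apriori} shows that $T_\ell\le h^{11/5}$. Only (i) can
occur, and the proof is complete in that case.

Consider the cases (S) and (D). Up to an additive constant, $\bar L_z$ does not
depend on $\omega_z$, while $\tau_z$ has an exponential tail conditionally on the
other variables. Summing the three bounds over $z$, we obtain
\[
 \|X(x,y)\|_q\le Ch^{7/4}\log h+e^{-ch^{1/10}}\max_z\|1+\bar L_z\|_q .
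\]
If $|j-z|\le\ell R_1$, there is a site $y'$ such that both $(j,y')$ and $(y',z)$
are admissible. Consequently
\[
 \log(a_j/a_z)\le Ch^2+X(j,y')+X(y',z).
\]
Define $\Theta(x):=h(x)^{-9/5}\max_y\|X(x,y)\|_q$, the maximum being over
admissible pairs. The last two estimates show that, for far $x$,
\[
 \Theta(x)\le\tfrac12+e^{-ch^{1/10}}\max_{|x'-x|\le3h}\Theta(x').
\]
We iterate this inequality. The points remain in $|x|/2\le|x'|\le2|x|$ for at
least $c|x|/h$ steps. There $h(x')$ is comparable to $h$, and
$\Theta(x')\le C|x|^3$ by \eqref{apriori}. Hence
\[
 \Theta(x)\le1+C|x|^3e^{-c|x|h^{-9/10}}\le2,
\]
because $h\le|x|$ and $|x|$ is large.
\end{proof}

\appendix
\section{Proof of Lemmas \ref{rough} and \ref{sharp}}\label{app}

By a magnetic translation we may assume that $z=0$. Recall that $d=|y|$ is large.

\begin{proof}[Proof of Lemma \ref{rough}]
We use H\"ormander's commutator argument \cite{Ho}. Let $T:=\Pi_1+i\Pi_2$, so
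that $H_0-B=T^*T$. Let $\phi$ be real and smooth, and let $S$ be
$e^\phi Te^{-\phi}$ or $e^\phi T^*e^{-\phi}$. Then $[S^*,S]=2\Delta\phi\mp2B$.
Suppose that $\Delta\phi$ equals a constant $M>B$ on the support of a compactly
supported function $f\in H^2$. Applying the commutator identity to both factors
gives
\[
 \|e^\phi(H_0-B)f\|\ge2(M-B)\|e^\phi f\| .
\]
We fix $M$ so that $2(M-B)\ge C_0+B+1$, and take
\[
 \phi:=\frac M4|x|^2+t\Psi,\qquad
 \Psi:=\log|x|-(\log d)\log\frac{|x-y|}{d},\qquad t>0 .
\]
The function $\Psi$ is harmonic away from $0$ and $y$.

Let $\theta$ be a smooth cutoff with uniformly bounded derivatives. It vanishes
for $|x|\le1.2R$, for $|x-y|\le1/8$ and for $|x|\ge10d$. It equals $1$ where
$1.5R\le|x|\le9d$ and $|x-y|\ge1/4$. The choice $f=\theta v$ yields
\[
 \|e^\phi\theta v\|\le\|e^\phi[H_0,\theta]v\| .
\]
On $\cA_0$ we have $\Psi\ge\log(2R)-o(1)$ as $d\to\infty$. On the three parts of
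the support of $\nabla\theta$ we have
\[
 \Psi\le\log(1.5R)+o(1)\ \text{ near }0,\qquad
 \Psi\le0\ \text{ for }9d\le|x|\le10d,\qquad
 \Psi\le C\log^2d\ \text{ near }y .
\]
Using the Caccioppoli inequality on each part, we arrive at
\[
 \|v\|_{\cA_0}\le e^{Cd^2}\big(e^{-t/4}+e^{Ct\log^2d}\|v\|_{Q_y}\big).
\]
The lemma follows on taking $t=C'(L+d^2)$ with $C'$ large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sharp}]
Let $F(r,\theta):=e^{\beta r^2}(G_0g)(re^{i\theta})$. By \eqref{kernel}, $F$ is a
constant multiple of
\[
 \int e^{2\beta re^{i\theta}\bar\xi-\beta|\xi|^2}\,
 U\Big(\alpha,1,2\beta r^2\big(1-\tfrac{\xi e^{-i\theta}}{r}\big)
 \big(1-\tfrac{\bar\xi e^{i\theta}}{r}\big)\Big)g(\xi)\,d\xi .
\]
Suppose that $|r|\ge2R$, $|\arg r|\le1/4$ and $|\operatorname{Im}\theta|\le1/4$.
Then the last variable of $U$ has modulus comparable to $|r|^2$, and its argument
is at most $2$ in absolute value. So $F$ is holomorphic in this region, and
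$|F|\le e^{C|r|}$ there. In particular, the angular Fourier coefficients $f_m(r)$
of $G_0g$ satisfy
\begin{equation}\label{high}
 |f_m(r)|\le Ce^{-|m|/4},\qquad 2R\le r\le5R .
\end{equation}

Let $\eps:=\|F\|_{Q_y}$. Since $\eps\le e^{\beta d^2+Cd}\|G_0g\|_{Q_y}$, it
suffices to prove that
\begin{equation}\label{goal}
 \eps\ge e^{-C(L+d)\log^2d}.
\end{equation}
We may assume that $\eps\le1$. We have $|\nabla F|\le e^{Cd}$ on $Q_y$, and hence
$|F|\le e^{Cd}\eps^{1/2}$ there.

In the coordinates $(\log r,\theta)$, the set $Q_y$ contains a disc of radius
$c/d$ about $y$. Every point of the annulus $d/2\le r\le2d$ is joined to $y$ by a
segment of bounded length. On a complex neighborhood of fixed width of that
segment, $F$ is holomorphic and bounded by $e^{Cd}$. In this neighborhood a
subsegment of length $c/d$ has harmonic measure at least $c/\log d$, as seen from
any point of the segment. The two-constants theorem gives
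\begin{equation}\label{ring}
 |F(r,\theta)|\le e^{Cd}\eps^{c/\log d},\qquad d/2\le r\le2d .
\end{equation}

We now move inwards, one mode at a time. For $r>R$, the function
$Y:=\sqrt r\,f_m$ solves
\[
 Y''=\Big(\big(\tfrac mr-\tfrac{Br}{2}\big)^2-E-\tfrac1{4r^2}\Big)Y .
\]
The coefficient is bounded in modulus by $k^2$, where
$k:=Br/2+(|m|+1)/r+|E|^{1/2}$. Since $|k'|\le k/r$, the function
$W:=|Y'|+k|Y|$ satisfies $|W'|\le(k+1/r)W$ almost everywhere. For
$2R\le r\le5R$ it follows that
\[
 W(r)\le e^{\beta d^2+Cd}\,d^{|m|+2}\,W(d).
\]
By \eqref{ring} and the differential equation on $[d-1,d+1]$,
\[
 W(d)\le(1+|m|)^2e^{-\beta d^2+Cd}\eps^{c/\log d}.
\]
We use these two bounds for $|m|\le n$, and \eqref{high} for $|m|>n$. The result
is
\[
 e^{-L}\le\|G_0g\|_{\cA_0}\le e^{Cd}(Cd)^n\eps^{c/\log d}+Ce^{-n/4}.
\]
For $n=\lceil4L+C'\rceil$ with $C'$ large, the last term is at most $e^{-L}/2$.
This proves \eqref{goal}.
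\end{proof}

\end{document}
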